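\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\Dp{\Delta_p}
\newcommand\sn{\mathsf{s}}
\newcommand\cs{\mathsf{c}}
\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\fuc{Fu\v c\'\i k}

\begin{document}

\title[Ahmad-Lazer-Paul conditions]
{Sharp Ahmad-Lazer-Paul conditions at half-eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the solvability of the problem
\begin{gather*}
-\phi_p(u')'-a_+\phi_p(u^+)+a_-\phi_p(u^-)-\la\phi_p(u)=f(x,u),\quad x\in(0,1),\\
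u(0)=u(1)=0,
\end{gather*}
where $p>1$, $a_\pm\in L^\infty(0,1)$ and $\la$ is an arbitrary half-eigenvalue. Genoud and Rynne obtained a solution under Landesman-Lazer conditions. These say that $\Gamma(t)=\int_0^1F(x,t\psi)\,dx$ grows linearly with a suitable sign, where $F$ is the primitive of $f$ and $\psi$ is a half-eigenfunction. We show that, for any bounded Carath\'eodory function $f$, it suffices that $t^{-(2-p)^+}\Gamma(t)$ be unbounded with that sign as $t\to\infty$, and that for $p\le2$ this rate is optimal. Thus the Ahmad-Lazer-Paul condition guarantees solvability at every half-eigenvalue if and only if $p\ge2$. We also treat unbounded $f$, with the optimal rate on the \fuc\ spectrum whenever a rate is needed. The existence results come from a comparison theorem for primitives, which covers double resonance for all $p>1$ and does not confine the nonlinearity itself between half-eigenvalues.
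\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$, $p'=p/(p-1)$, $\phi_p(s)=|s|^{p-1}\operatorname{sgn}s$, $s^\pm=\max\{\pm s,0\}$ and $\Dp u=\phi_p(u')'$. For a pair $a=(a_+,a_-)$ of functions in $L^\infty(0,1)$, put
\begin{align*}
j_a(x,\xi)&=a_+(x)\phi_p(\xi^+)-a_-(x)\phi_p(\xi^-),\\
J_a(x,\xi)&=\tfrac1p\big(a_+(x)(\xi^+)^p+a_-(x)(\xi^-)^p\big).
\end{align*}
Our subject is the jumping nonlinearity problem
\begin{equation}\label{pb}
-\Dp u=j_a(x,u)+\la\phi_p(u)+f(x,u),\qquad u(0)=u(1)=0,
\end{equation}
under the following hypothesis.
\begin{itemize}
\item[$(f)$] $f$ is a Carath\'eodory function, and $|f(x,\xi)|\le h(x)(1+|\xi|)^\al$ for some $h\in L^1(0,1)$ and $0\le\al<p-1$.
\end{itemize}
Solutions are sought in the set $D_p$ of functions $u\in C^1[0,1]$ with $\phi_p(u')$ absolutely continuous. We write $|\cdot|_0$ for the sup norm, $\|\cdot\|_1$ for the $L^1$ norm, and $F(x,\xi)=\int_0^\xi f(x,s)\,ds$. The letters $c,C$ stand for positive constants which may vary.

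A number $\la$ is a \emph{half-eigenvalue} if \eqref{pb} with $f=0$ has a non-trivial solution, called a \emph{half-eigenfunction}. For $k\ge0$ and $\nu\in\{\pm\}$, let $S_{k,\nu}$ consist of those $u\in D_p$ with $u(0)=u(1)=0$ and $\nu u'(0)>0$ whose zeros are all simple, $k$ of them lying in $(0,1)$. We use the following result of Rynne \cite{R}.

\begin{thm}\label{heval}
For each $k\ge0$ and $\nu\in\{\pm\}$ there is exactly one half-eigenvalue $\la_{k,\nu}=\la_{k,\nu}(a)$ with a half-eigenfunction in $S_{k,\nu}$, and that function is unique up to a positive factor. There are no other half-eigenvalues or half-eigenfunctions. If $\la_{k,\min}$ and $\la_{k,\max}$ are the smaller and the larger of $\la_{k,\pm}$, then $\la_{k,\max}<\la_{k+1,\min}$.
\end{thm}

Call a half-eigenfunction $\psi$ \emph{regular} if $|\psi'|^{2-p}\in L^1(0,1)$. This is automatic for $p\le2$. It also holds for all $p$ if $a_\pm$ are constant (the case of the \fuc\ spectrum), since $\phi_p(\psi')$ then has simple zeros. Define
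\[
\Gamma_\psi(t)=\int_0^1F(x,t\psi(x))\,dx,\qquad
\gamma_\psi=\begin{cases}(2\al+2-p)^+&\text{if $\psi$ is regular,}\\ \al p'&\text{otherwise.}\end{cases}
\]
If $\al=0$ then $\gamma_\psi=(2-p)^+$ in both cases. Our solvability conditions are
\begin{equation}\tag{$L^\pm_\psi$}
\limsup_{t\to\infty}\ \pm\,t^{-\gamma_\psi}\,\Gamma_\psi(t)=+\infty .
\end{equation}

\begin{thm}\label{main}
Let $(f)$ hold and let $k\ge0$.
\begin{itemize}
\item[(A)] If $\la=\la_{k,\min}$ and $(L^-_\psi)$ holds for each half-eigenfunction $\psi$ of $\la$, then \eqref{pb} has a solution.
\item[(B)] If $\la=\la_{k,\max}$ and $(L^+_\psi)$ holds for each half-eigenfunction $\psi$ of $\la$, then \eqref{pb} has a solution. For $k=0$ this remains true with $\gamma_\psi$ replaced by $0$.
\item[(C)] If $\la=\la_{k,\nu}$ and both $(L^+_\psi)$ and $(L^-_\psi)$ hold for its half-eigenfunction $\psi\in S_{k,\nu}$, then \eqref{pb} has an unbounded sequence of solutions in $S_{k,\nu}$.
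\end{itemize}
\end{thm}

If $f$ is bounded and has limits $f_\pm(x)$ as $\xi\to\pm\infty$, then
\begin{equation}\label{LL}
\lim_{t\to\infty}t^{-1}\Gamma_\psi(t)=\int_0^1(f_+\psi^+-f_-\psi^-).
\end{equation}
The conditions of Genoud and Rynne \cite[Theorem 1.2]{GR} amount to requiring that these integrals be negative in case (A), or positive in case (B). Since $(2-p)^+<1$, their theorem is contained in Theorem~\ref{main}. The next result shows that the rate in $(L^\pm_\psi)$ cannot be lowered, and that $+\infty$ cannot be replaced by a large constant.

\begin{thm}\label{sharp}
Let $a$ be any pair, let $0\le\al<p-1$ with $\gamma:=2\al+2-p\ge0$, and let $M>0$. Suppose that either $\kappa=-1$ and $\la=\la_{k,\min}$ with $k\ge0$, or $\kappa=1$ and $\la=\la_{k,\max}$ with $k\ge1$. Then there is an $f$ satisfying $(f)$, with $h$ constant, such that \eqref{pb} has no solution, although
\[
\liminf_{t\to\infty}\kappa\,t^{-\gamma}\Gamma_\psi(t)\ge M
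\]
for each half-eigenfunction $\psi$ of $\la$ with $|\psi'(0)|=1$.
\end{thm}

In particular, for bounded $f$ the \emph{Ahmad-Lazer-Paul condition} $\kappa\Gamma_\psi(t)\to+\infty$ suffices at every half-eigenvalue when $p\ge2$. When $p<2$ it suffices only for $\kappa=1$ and $\la=\la_{0,\max}$. We make no claim of optimality for the exponent $\al p'$, which is positive only if $\al>0$ and occurs only if $p>2$ and $\psi$ is not regular.

Theorem~\ref{main} rests on a result for the general problem
\begin{equation}\label{gpb}
-\Dp u=g(x,u),\qquad u(0)=u(1)=0,
\end{equation}
where $g$ need not be asymptotically homogeneous. Let $G(x,\xi)=\int_0^\xi g(x,s)\,ds$. On $g$ itself we only assume that solutions do not blow up.
\begin{itemize}
\item[$(g)$] $g$ is a Carath\'eodory function. For each $R>0$ we have $\sup_{|\xi|\le R}|g(\cdot,\xi)|\in L^1(0,1)$, and there is $R'$ such that any solution of $-\Dp u=g(x,u)$ on a subinterval of $[0,1]$ with $|u|+|u'|\le R$ at one point has $|u|+|u'|\le R'$ throughout.
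\end{itemize}
This holds, for example, if $|g(x,\xi)|\le h(x)(1+|\xi|^{p-1})$ with $h\in L^1(0,1)$; see Section~\ref{coord}.

Given a half-eigenfunction $\psi$, let $q=2$ if $\psi$ is regular and $q=p$ otherwise, and put $\omega(s)=(1+|s|^q)^{p/q}-1$. A function $P(x,\xi)$ is called \emph{large along $\psi$} if there is $0\le h\in L^1(0,1)$ such that, for every $\ep>0$,
\begin{equation}\label{mt}
\limsup_{t\to\infty}\int_0^1m_t=+\infty,\quad
m_t(x):=\inf_{s\in\R}\big\{P\big(x,t(\psi(x)+s)\big)+\ep h(x)t^p\omega(s)\big\}.
\end{equation}
Lemma~\ref{suff} gives explicit criteria for this. We say that $G$ is \emph{above $(k,\nu)$} if, for some pair $a$ with $\la_{k,\nu}(a)=0$, the function $G-J_a$ is large along the corresponding half-eigenfunction in $S_{k,\nu}$. We define \emph{below $(k,\nu)$} in the same way, using $J_a-G$.

\begin{thm}\label{general}
Let $(g)$ hold and let $k\ge0$.
\begin{itemize}
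\item[(a)] If, for both signs $\nu$, $G$ is below $(k,\nu)$ and (when $k\ge1$) above $(k-1,\nu)$, then \eqref{gpb} has a solution.
\item[(b)] If $G$ is both above and below $(k,\nu)$ for some $\nu$, then \eqref{gpb} has a sequence of solutions in $S_{k,\nu}$ which is unbounded in $C^1[0,1]$.
\end{itemize}
\end{thm}

One consequence is a Landesman-Lazer theorem at double resonance.

\begin{cor}\label{double}
Let $(g)$ hold, and let $a,b$ be pairs with $\la_{k,\max}(a)\le0\le\la_{k+1,\min}(b)$. Suppose that $P=G-J_a$ and $Q=J_b-G$ are bounded below by $-h(x)(1+|\xi|)$, with $h\in L^1(0,1)$, and that
\[
\int_0^1\liminf_{t\to\infty}\frac{P(x,t\psi_a(x))}t\,dx>0,\qquad
\int_0^1\liminf_{t\to\infty}\frac{Q(x,t\psi_b(x))}t\,dx>0
\]
for all half-eigenfunctions $\psi_a$ of $a$ and $\psi_b$ of $b$ at $\la=0$, if there are any. Then \eqref{gpb} has a solution.
\end{cor}

\subsection{Previous results}

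The closest result is that of \cite{GR}. Besides the sign conditions on \eqref{LL}, it requires that $a_\pm$ be continuous, that $f$ be $C^1$ with a bound on $f_\xi$, and, for $p>2$, that a non-degeneracy condition hold. These are used to differentiate the shooting map at infinity. For $p=2$, Landesman-Lazer conditions for Sturm-Liouville problems have since been extended to planar systems by Boscaggin and Garrione \cite{BG2}, and to double resonance by Sfecci \cite{S}. In such results the ratio $g(x,\xi)/\xi$ is asymptotically confined between consecutive curves of the spectrum. It is noted in \cite{GR} that the degree arguments for results of that kind do not seem to extend to $p\ne2$. Corollary~\ref{double} holds for all $p$ and needs no such confinement.

Conditions on $\Gamma_\psi$ were introduced by Ahmad, Lazer and Paul \cite{ALP}; see \cite{FG} for their relation to the Landesman-Lazer conditions. For $p=2$, the weight $t^{-2\al}$ appears in Tang \cite{Ta}. Still for $p=2$, conditions on the primitive have been used for periodic asymmetric oscillators and planar Hamiltonian systems in \cite{BF,BG1}, and for Dirichlet problems on the \fuc\ spectrum, or at an eigenvalue, in \cite{To,DR,DL}. They do not yield a priori bounds \cite{BG3}. For $p\ne2$, the variational results of Perera \cite{P} (on part of the \fuc\ spectrum) and Bouchala \cite{B} (at eigenvalues) use conditions of a different type, which we do not claim to include. Second order terms of size $t^{2-p}$ are familiar from the Fredholm alternative for the $p$-Laplacian \cite{DDM,MT}.

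We retain the shooting and connectedness scheme of \cite{GR}. In place of differentiation we use the minimax of a generating function, that is, the graph selector of Chaperon and Sikorav \cite{Ch}, and its monotone dependence on the Hamiltonian; see \cite{Ro,W}. The version needed here is proved in Appendix~\ref{appA}. In the proof of Theorem~\ref{sharp}, the use of a forcing term near an end point to exclude solutions follows an idea of Dancer \cite{D}; see also \cite{R}.

\section{Preliminary results}

\subsection{Action-angle coordinates}\label{coord}

With $v=\phi_p(u')$, the equation $-\Dp u=g(x,u)$ is the Hamiltonian system $u'=\phi_{p'}(v)$, $v'=-g(x,u)$. Put $r=|u|^p/p+|v|^{p'}/p'$, so that
\begin{equation}\label{rprime}
r'=u'\big(\phi_p(u)-g(x,u)\big).
\end{equation}
If $|g|\le h(x)(1+|\xi|^{p-1})$ then $|r'|\le C(1+h)(1+r)$, and $(g)$ follows. We may even add to $g$ any continuous $g_0(\xi)$ whose primitive satisfies $G_0\ge-C(1+|\xi|^p)$: apply the same estimate to $|v|^{p'}/p'+G_0(u)+(C+1)(1+|u|^p)$. Under $(g)$, every local solution extends to $[0,1]$.

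Let $(\sn,\cs)$ parametrize the curve $r=1$ by $\sn'=\phi_{p'}(\cs)$, $\cs'=-\phi_p(\sn)$, with $\sn(0)=0<\cs(0)$, and let $2T$ be the period. Then $\sn>0$ on $(0,T)$, and $(\sn,\cs)(\theta+T)=-(\sn,\cs)(\theta)$. The map
\[
u=r^{1/p}\sn(\theta),\qquad v=r^{1/p'}\cs(\theta)\qquad(\theta\in\R,\ r>0)
\]
is $C^1$, with $u_\theta v_r-u_rv_\theta=1$. Hence, where $r>0$, the system becomes
\begin{equation}\label{ham}
\theta'=H_r,\qquad r'=-H_\theta,
\end{equation}
with $H=H^G:=r|\cs(\theta)|^{p'}/p'+G(x,r^{1/p}\sn(\theta))$. In particular, the equation $-\Dp u=j_a(x,u)+e(x)$ becomes
\begin{equation}\label{pruf}
\theta'=\Omega(x,\theta)+\frac{ue}{pr},\qquad
(\log r)'=-\Omega_\theta(x,\theta)-\frac{u'e}{r},
\end{equation}
where $\Omega=|\cs|^{p'}/p'+J_a(x,\sn)$, and $\Omega_\theta=\phi_{p'}(\cs)(j_a(x,\sn)-\phi_p(\sn))$ is bounded. By \eqref{rprime} and \eqref{pruf}, initial value problems with $e=0$ have unique solutions.

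For a solution with $u(0)=0$ and $r>0$ on $[0,1]$, define the \emph{rotation} $\Theta(u)=\theta(1)-\theta(0)$. It is continuous in the $C^1$ norm. The zeros of $u$ are simple, so $\theta$ crosses multiples of $T$ only upwards. Consequently:
\begin{itemize}
\item $\Theta(u)>0$;
\item $\Theta(u)=(k+1)T$ if and only if $u\in S_{k,+}\cup S_{k,-}$;
\item if $kT<\Theta(u)<(k+1)T$, then $(-1)^ku'(0)u(1)>0$.
\end{itemize}
Let $\Psi_\nu$ solve $-\Dp u=j_a(x,u)+\la\phi_p(u)$ with $u(0)=0$, $u'(0)=\nu1$. By comparison in the equation for $\theta$, $\Theta(\Psi_\nu)$ is non-decreasing in $\la$. So, by Theorem~\ref{heval},
\begin{equation}\label{sturm}
\Theta(\Psi_\nu)-(k+1)T\ \text{ has the sign of }\ \la-\la_{k,\nu}.
\end{equation}
We often use the \emph{reflection} $u\mapsto-u$, which replaces $g(x,\xi)$ by $-g(x,-\xi)$ and exchanges the signs $\nu$. We also use the elementary inequalities $|j_a(x,y)-j_a(x,z)|\le C|\phi_p(y)-\phi_p(z)|$ and
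\begin{equation}\label{elem}
|\phi_\sigma(y)-\phi_\sigma(z)|\le C\min\{|y-z|^{\sigma-1},\,|z|^{\sigma-2}|y-z|\},\qquad1<\sigma\le2 .
\end{equation}

\subsection{Functions which are large along a half-eigenfunction}

\begin{lemma}\label{suff}
Each of the following implies that a Carath\'eodory function $P$ is large along $\psi$.
\begin{itemize}
\item[(i)] $P=\pm F$, where $(f)$ and $(L^\pm_\psi)$ hold.
\item[(ii)] $P\ge-h(x)(1+|\xi|^\be)$, where $h\in L^1(0,1)$ and $0\le\be<p$, and the integral $\int_0^1\liminf_{t\to\infty}t^{-\be}P(x,t\psi(x))\,dx$ is positive (and is $+\infty$ if $\be=0$).
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $h\ge1$ and $t\ge1$. Note that $\omega(s)\ge c|s|^q$ for $|s|\le1$, and $\omega(s)\ge c|s|^p$ for $|s|\ge1$.

(i) The expression in braces in \eqref{mt} is at least
\[
P(x,t\psi)+h\big[\ep t^p\omega(s)-Ct^{1+\al}(1+|s|)^\al|s|\big].
\]
For large $t$ the bracket is positive when $|s|\ge1$. When $|s|\le1$, Young's inequality bounds it below by $-C_\ep t^{p-q'(p-1-\al)}\ge-C_\ep t^{\gamma_\psi}$, where $q'=q/(q-1)$. Hence $\int_0^1m_t\ge\pm\Gamma_\psi(t)-C_\ep\|h\|_1t^{\gamma_\psi}$.

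(ii) The expression in braces, divided by $t^\be$, is at least $h[\ep t^{p-\be}\omega(s)-1-|\psi+s|^\be]$. This is bounded below by $-C_\ep h$, and it tends to $+\infty$ uniformly on $|s|\ge s_0$, for any $s_0>0$. Thus $\liminf t^{-\be}m_t(x)\ge\liminf t^{-\be}P(x,t\psi(x))$ for almost every $x$ with $\psi(x)\ne0$, and Fatou's lemma applies.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

For an interval $\Lambda\subset\R$, let $\cS(\Lambda)$ be the set of solutions of $-\Dp u=g(x,u)$ on $[0,1]$ with $u(0)=0$ and $u'(0)\in\Lambda$. The proof has two steps.
\begin{itemize}
\item[(i)] If $G$ is above (below) $(k,\nu)$, then \emph{some} arbitrarily large solutions with $\nu u'(0)>0$ rotate by more (less) than $(k+1)T$. The hypotheses do not force this for all large solutions.
\item[(ii)] The sets $\cS(\Lambda)$ are connected, so that (i) is enough for shooting.
\end{itemize}

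\subsection{The rotation of large solutions}

Call $H:[0,1]\times\R^2\to\R$ \emph{tame} if it is measurable in $x$, is $C^1$ in $(\theta,r)$, and $|H|+|H_\theta|+|H_r|$ is bounded by an integrable function of $x$. Let $\cO(H,\rho)$ be the set of solutions $z=(\theta,r)$ of \eqref{ham} on $[0,1]$ with $\theta(0)=0$ and $r(1)=\rho$. The \emph{action} of such a solution is
\[
\cA_H(z)=\int_0^1(H+\theta r')\,dx=\int_0^1(H-r\theta')\,dx+\rho\,\theta(1).
\]

\begin{prop}\label{compare}
Let $H_0\le H$ be tame, let $\rho_0<\rho_1$, and suppose that $\theta(1)\le\Theta_0$ for all solutions in $\cO(H,\rho)$, $\rho_0\le\rho\le\rho_1$. Then there exist $z_0\in\cO(H_0,\rho_1)$ and $z\in\cO(H,\rho_0)$ with
\[
\cA_{H_0}(z_0)\le\cA_H(z)+\Theta_0(\rho_1-\rho_0).
\]
If instead $H_0\ge H$ and $\theta(1)\ge\Theta_0$, the conclusion holds with the inequality reversed.
\end{prop}

This is proved in Appendix~\ref{appA}. We shall choose $H_0$ so that $\cO(H_0,\rho_1)$ has just one element, whose action is known. The function $\omega$ is designed for this purpose.

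\begin{lemma}\label{rigid}
Let $\psi\in S_{k,+}$ solve $-\Dp\psi=j_a(x,\psi)$, with coordinates $(\theta_\psi,r_\psi)$, $\theta_\psi(0)=0$, and let $0\le h\in L^1(0,1)$. There are $\ep_0,c_0>0$ such that, for $|\ep|\le\ep_0$, any solution of
\[
-\Dp u=j_a(x,u)-\ep h(x)\,\omega'(u-\psi)
\]
on an interval $[x_0,1]$ with $r(1)=r_\psi(1)$ satisfies $c_0\le r\le1/c_0$. If also $x_0=0$ and $u(0)=0<u'(0)$, then $u=\psi$.
\end{lemma}

\begin{proof}
Put $e=-\ep h\,\omega'(u-\psi)$ and $y=r^{1/p'}$. Since $|\omega'(s)|\le C(1+|s|^{p-1})$, \eqref{rprime} gives $|y'|\le Cy+C|\ep|h(1+y)$ while $y>0$. For small $|\ep|$, Gronwall's inequality yields the bounds on $r$.

Now let $x_0=0$ and $\theta(0)=0$. By \eqref{pruf}, $|\theta-\theta_\psi|_0\le C\|e\|_1\le C$. Also,
\[
|\Omega_\theta(x,\theta)-\Omega_\theta(x,\theta_\psi)|
\le C|\phi_p(\sn(\theta))-\phi_p(\sn(\theta_\psi))|+C|\phi_{p'}(\cs(\theta))-\phi_{p'}(\cs(\theta_\psi))|.
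\]
The first term has integral at most $C|\theta-\theta_\psi|_0$. For $p<2$ this follows from \eqref{elem}, since $|\sn(\theta_\psi)|^{p-2}\le C|\psi|^{p-2}$ is integrable. The same bound holds for the second term if $\psi$ is regular. For $p>2$ this follows from \eqref{elem} and $|\cs(\theta_\psi)|^{p'-2}\le C|\psi'|^{2-p}$. If $\psi$ is not regular, then $p>2$ and \eqref{elem} bounds the second term by $C|\theta-\theta_\psi|_0^{1/(p-1)}$.

In all cases, integrating the second equation of \eqref{pruf} from $x=1$ gives $|r-r_\psi|_0\le C\|e\|_1^{1/(q-1)}$. As $|\omega'(s)|\le C|s|^{q-1}$ on bounded sets,
\[
|u-\psi|_0\le C\|e\|_1^{1/(q-1)}\le C|\ep|^{1/(q-1)}|u-\psi|_0 .
\]
So $u=\psi$ if $\ep_0$ is small.
\end{proof}

\begin{prop}\label{rotation}
Let $(g)$ hold. If $G$ is above $(k,\nu)$, then there are $u\in\cS(\R)$ with $\nu u'(0)$ arbitrarily large and $\Theta(u)>(k+1)T$. If $G$ is below $(k,\nu)$, the same holds with $\Theta(u)<(k+1)T$.
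\end{prop}

\begin{proof}
By reflection, let $\nu=+$. By $(g)$, $\Theta$ is defined on $\cS([\tau_0,\infty))$ for large $\tau_0$. Suppose that $G$ is above $(k,+)$, but that $\Theta\le\Theta_0:=(k+1)T$ on this set. By $(g)$ there is $\rho_0$ such that any solution on an interval $[x_0,1]$ with $r(1)\ge\rho_0$ has $r\ge\tau_0^p/p'$ throughout. In particular, $|u'(0)|\ge\tau_0$ if $x_0=0$ and $u(0)=0$.

Take $a$, $\psi$, $h$ and $m_t$ as in \eqref{mt}, with $P=G-J_a$ and $\ep=\ep_0$ from Lemma~\ref{rigid}. Consider any $t$ such that $m_t\in L^1(0,1)$ and $\rho_1:=t^pr_\psi(1)>\rho_0$. By the definition of $m_t$,
\[
G_t(x,\xi):=J_a(x,\xi)+m_t(x)-\ep h(x)t^p\omega\big(\xi/t-\psi(x)\big)\le G(x,\xi).
\]
There is a compact interval $\Lambda_t\subset(0,\infty)$ which contains the values of $r$ for two families of solutions on intervals $[x_0,1]$: those for $G$ with $\rho_0\le r(1)\le\rho_1$, and those for $G_t$ with $r(1)=\rho_1$. This follows from $(g)$ for the first family, and from Lemma~\ref{rigid}, applied to $u/t$, for the second.

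Choose $0\le\chi\in C_c^\infty(0,\infty)$ with $\chi=1$ near $\Lambda_t$. Then $H=\chi(r)H^G$ and $H_0=\chi(r)H^{G_t}$, extended by zero, are tame, and $H_0\le H$. Following solutions backwards from $x=1$, we see that the elements of $\cO(H,\rho)$, $\rho_0\le\rho\le\rho_1$, and of $\cO(H_0,\rho_1)$ have $r\in\Lambda_t$ throughout. So they solve the unmodified systems, and Proposition~\ref{compare} applies.

By Lemma~\ref{rigid}, $z_0$ corresponds to $u=t\psi$. Along it $H_0=r\Omega+m_t=r\theta'+m_t$, so $\cA_{H_0}(z_0)=\int_0^1m_t+\Theta_0\rho_1$. Therefore
\[
\int_0^1m_t\le\cA_H(z)-\Theta_0\rho_0 .
\]
Since $z$ solves the unmodified system with $r(1)=\rho_0$, its component $r$ lies in a compact subset of $(0,\infty)$ independent of $t$. Hence the right-hand side is bounded independently of $t$, contrary to \eqref{mt}.

If $G$ is below $(k,+)$, use $G_t=J_a-m_t+\ep ht^p\omega(\xi/t-\psi)\ge G$ and the second part of Proposition~\ref{compare}.
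\end{proof}

\subsection{Connectedness of the solution sets}

The following is a form of Kneser's theorem; compare \cite[Section 3.2]{GR}.

\begin{lemma}\label{kneser}
If $(g)$ holds, then $\cS(\Lambda)$ is connected in $C^1[0,1]$ for every interval $\Lambda$.
\end{lemma}

\begin{proof}
It suffices to treat compact $\Lambda$. Write the system for $z=(u,v)$ as $z'=X(x,z)$, and regard $\cS(\Lambda)$ as a subset of $C^0([0,1],\R^2)$. By $(g)$ we may cut $X$ off outside a large ball without changing this set. Then $|X|$ is bounded by an integrable function of $x$, and $\cS(\Lambda)$ is compact. For continuous $w$, the equation
\[
z(x)=w(x)+\int_0^{(x-1/n)^+}X(y,z(y))\,dy
\]
has a unique solution $\mathcal T_nw$, found stepwise, which depends continuously on $w$. Any $z^0,z^1\in\cS(\Lambda)$ can be written as $z^i=\mathcal T_nw_n^i$, with $w_n^i\to z^i(0)$ uniformly. The paths $s\mapsto\mathcal T_n((1-s)w_n^0+sw_n^1)$ join $z^0$ to $z^1$. By the Arzel\`a-Ascoli theorem, they lie in any given neighbourhood of $\cS(\Lambda)$ when $n$ is large. So $\cS(\Lambda)$ is not a union of two disjoint, non-empty compact sets.
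\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{general}]
For large $\tau_0$, the function $\Theta$ is continuous on the connected sets $\cS_\nu=\cS(\nu[\tau_0,\infty))$. In case (b), Proposition~\ref{rotation} shows that it takes the value $(k+1)T$ on $\cS_\nu$, however large $\tau_0$ is.

In case (a), suppose that there is no solution. Then the interval $\Theta(\cS_\nu)\subset(0,\infty)$ contains no multiple of $T$. By Proposition~\ref{rotation}, it lies in $(kT,(k+1)T)$. Thus $u(1)$ has opposite signs on $\cS_+$ and $\cS_-$, and it vanishes somewhere on the connected set $\cS(\R)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{double}]
The pair $\tilde a=a+\la_{k,\nu}(a)$ has $\la_{k,\nu}(\tilde a)=0$, and $G-J_{\tilde a}=P+|\la_{k,\nu}(a)||\xi|^p/p$. Whether or not $\la_{k,\nu}(a)=0$, Lemma~\ref{suff}(ii) with $\be=1$ shows that $G$ is above $(k,\nu)$. Likewise $G$ is below $(k+1,\nu)$, and Theorem~\ref{general} applies.
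\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Absorbing $\la$ into $a$, we assume $\la=0$, and put $g=j_a+f$. Then $(g)$ holds. As in the previous proof, but with $\be=1+\al$, $G$ is above $(l,\nu)$ if $\la_{l,\nu}<0$ and below it if $\la_{l,\nu}>0$. If $\la_{l,\nu}=0$, then by Lemma~\ref{suff}(i) it is above under $(L^+_\psi)$ and below under $(L^-_\psi)$. Theorems~\ref{heval} and~\ref{general} now give everything except the last sentence of (B).

So let $\la_{0,\max}=0$, and let $\limsup\Gamma_\psi=+\infty$ for its half-eigenfunctions. Suppose that there is no solution. By Lemma~\ref{kneser} and reflection, we may assume that $U(1)>0$ for all $U\in\cS(\R)$. By $(f)$, compactness, and uniqueness for the homogeneous equation, $U/U'(0)\to\Psi_+$ in $C^1$ as $U'(0)\to\infty$. Hence $\Psi_+(1)\ge0$. Since $T\le\Theta(\Psi_+)<2T$ by \eqref{sturm}, $\psi=\Psi_+$ is a positive half-eigenfunction.

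Take $t_n\to\infty$ with $\Gamma_\psi(t_n)\to\infty$, and $U_n\in\cS(\R)$ with $U_n'(0)=2t_n$. The $C^1$ convergence and $U_n(1)>0$ give $U_n\ge t_n\psi$ for large $n$. Let $g_n(x,\xi)=g(x,\min\{\xi^+,U_n(x)\})$, with primitive $G_n$. The functional $\int_0^1(|u'|^p/p-G_n(x,u))$ has a minimizer $u_n$ in $W_0^{1,p}(0,1)$. Its value at $t_n\psi$ is $-\Gamma_\psi(t_n)\to-\infty$, so $|u_n|_0\to\infty$.

Testing the equations for $u_n$ and $U_n$ with $(u_n-U_n)^+$ gives $u_n\le U_n$, whence $-\Dp u_n=g(x,u_n^+)$. A subsequence of $u_n/|u_n|_0$ therefore converges in $C^1$ to a non-trivial Dirichlet solution $w$ of $-\Dp w=a_+\phi_p(w^+)$. Testing with $w^-$ gives $w\ge0$, so $w$ is a positive multiple of $\psi$. Thus $u_n\ge0$ for some large $n$, and $u_n$ solves \eqref{pb}, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

By absorbing $\la$ and reflecting, we assume that $\la=\la_{k,+}=0$, and write $\psi=\Psi_+$. By \eqref{sturm} and Theorem~\ref{heval},
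\begin{equation}\label{other}
0\le\kappa\big(\Theta(\Psi_-)-(k+1)T\big)<T .
\end{equation}
We construct $f=f_1+f_2+f_3$, and denote the primitives by $F_i$. The term $f_1$ produces the growth of $\Gamma_\psi$, while keeping $u(1)=0$ for all solutions with $u(0)=0<u'(0)$. The term $f_2$ gives $u(1)$ a fixed sign when $u'(0)<0$. Finally, $f_3$ pushes all solutions to that side.

\subsection{A deformation of the half-eigenfunction}

Let $I(u)=\int_0^1(|u'|^p/p-J_a(x,u))$. The next lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{deform}
There are $\ep_1,c_1>0$, a union $K\subset(0,1)$ of one or two compact intervals on which $\psi\psi'\ne0$, and functions $V_\ep\in D_p$, $0\le\ep\le\ep_1$, such that:
\begin{itemize}
\item[(a)] $V_0=\psi$, the map $\ep\mapsto V_\ep$ is Lipschitz into $C^1[0,1]$, and $V_\ep$ is a positive multiple of $\psi$ on each of $[0,\min K]$ and $[\max K,1]$;
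\item[(b)] $E_\ep:=-\Dp V_\ep-j_a(x,V_\ep)$ vanishes outside $K$, and $|E_\ep-E_{\ep'}|\le C|\ep-\ep'|$;
\item[(c)] $\kappa\big(I(V_\ep)-\int_0^1E_\ep(V_\ep-\psi)\big)\ge c_1\ep^2$.
\end{itemize}
\end{lemma}

Let $\be=p-1-\al$. For small $\eta>0$ and $t\ge0$, put
\[
\ep(t)=\eta(1+t)^{-\be},\qquad U_t=tV_{\ep(t)} .
\]
Since $|t\ep'(t)|\le\be\ep(t)$, we have $\partial_tU_t=\psi+O(\eta)$. So, for $x\in K$, the map $t\mapsto U_t(x)/\psi(x)$ is a bi-Lipschitz bijection of $[0,\infty)$, uniformly in $x$. Define
\[
f_1(x,U_t(x))=t^{p-1}E_{\ep(t)}(x)\qquad(x\in K,\ t\ge0),
\]
and $f_1=0$ at all other points. This is a Carath\'eodory function. It is locally Lipschitz in $\xi\ne0$, uniformly in $x$, and
\begin{equation}\label{f1}
|f_1(x,\xi)|\le C\eta|\xi|^{p-1}(1+|\xi|)^{-\be}.
\end{equation}

Each $U_t$ is a critical point of $I(u)-\int_0^1F_1(x,u)$ in $W_0^{1,p}(0,1)$. This functional is therefore constant along the Lipschitz curve $t\mapsto U_t$, so $\int_0^1F_1(x,U_t)=t^pI(V_\ep)$, where $\ep=\ep(t)$. If $x\in K$ and $\xi$ lies between $t\psi(x)$ and $U_t(x)$, then $\xi=U_{t'}(x)$ with $t'=t(1+O(\ep))$ and $\ep(t')=\ep+O(\ep^2)$. Hence $f_1(x,\xi)=t^{p-1}(E_\ep(x)+O(\ep^2))$, and
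\[
\int_0^1F_1(x,t\psi)=t^p\Big(I(V_\ep)-\int_0^1E_\ep(V_\ep-\psi)+O(\ep^3)\Big).
\]
As $p-2\be=\gamma$, Lemma~\ref{deform}(c) gives
\begin{equation}\label{growth}
\liminf_{t\to\infty}\kappa t^{-\gamma}\int_0^1F_1(x,t\psi)\ge c_1\eta^2 .
\end{equation}

\subsection{The sign of the end values}

Choose a non-trivial compact interval $K_0\subset(0,\min K)$ on which $\psi>0>\Psi_-$. For $L\ge1$ put
\[
f_2(x,\xi)=\kappa L\eta\,\phi_p(\xi)(1+|\xi|)^{-\be}\qquad(x\in K_0,\ \xi<0),
\]
and $f_2=0$ elsewhere. We claim that, if $L$ is large and then $\eta$ is small, there is $\sigma\in\{\pm1\}$ such that
\begin{equation}\label{sign}
-\Dp u=j_a(x,u)+f_1(x,u)+f_2(x,u),\quad u(0)=0\quad\Longrightarrow\quad\sigma u(1)\ge0 .
\end{equation}

If $u'(0)=0$ then $u=0$, since $|r'|\le Cr$. If $u'(0)>0$ then $u'(0)=U_t'(0)$ for some $t>0$. The function $U_t$ solves the equation, since it is positive on $K_0$. Local uniqueness holds along it: outside $K$ the equation is homogeneous near $U_t$, and on $K$ the system is Lipschitz near $U_t$, because $U_tU_t'\ne0$ there. So $u=U_t$ and $u(1)=0$.

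Now let $u'(0)=-t<0$, and let $\vartheta$ be the difference between the angles of $u$ and $\Psi_-$, with $\vartheta(0)=0$. By \eqref{pruf},
\[
\vartheta'=\ell(x)\vartheta+\frac{u(f_1+f_2)}{pr},\qquad|\ell|\le\sup|\Omega_\theta| .
\]
If $L\eta$ is small, then $ct^p\le r\le Ct^p$ and $|\vartheta|_0\le CL\eta$, and hence $u\le-ct$ on $K_0$. The constants are independent of $t$, $L$ and $\eta$. By \eqref{f1} and the definition of $f_2$,
\[
\kappa\vartheta(1)\ge(cL-C)\eta(1+t)^{-\be}.
\]
For $L$ large and $\eta$ small, \eqref{other} now gives $0<\kappa(\Theta(u)-(k+1)T)<T$. So $u(1)$ has a sign $\sigma$ which does not depend on $u$. This proves \eqref{sign}.

By \eqref{f1}, we may also take $L$ so large that
\begin{equation}\label{growth2}
\liminf_{t\to\infty}\kappa t^{-1-\al}\int_0^1(F_1+F_2)(x,t\Psi_-)>0 .
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{sharp}}

Let $Z_\pm$ solve $-\Dp Z=j_a(x,Z)$ with $Z_\pm(1)=0$, $Z_\pm'(1)=\mp1$. Choose $x_1\in(\max K,1)$ such that $\pm Z_\pm>0>\pm Z_\pm'$ on $[x_1,1)$. For $\mu>0$, let $f_3=-\sigma\mu/(1+\xi^2)$ for $x\ge x_1$, and $f_3=0$ for $x<x_1$. We show that \eqref{pb} has no solution. In this argument we may take $\sigma=1$, by reflection.

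Consider a solution of $v'=-j_a(x,u)+e$, $v=\phi_p(u')$, on $[x_1,1]$, with $e\ge0$ continuous. Put $y_\pm=Z_\pm'/Z_\pm<0$, and define a continuous function on $[x_1,1)$ by
\[
N_u=\phi_p(u')-\phi_p(y_\pm u)\quad\text{where }\pm u\ge0 .
\]
As $x\to1$, we have $N_u\to0$ if $u(1)=0$, and $N_u\to+\infty$ if $u(1)>0$. Where $\pm u>0$, the Riccati equation $\phi_p(y_\pm)'=-a_\pm-(p-1)|y_\pm|^p$ gives
\begin{equation}\label{N}
N_u'=e+(p-1)|y_\pm|^{p-1}|u|^{p-2}(u'-y_\pm u).
\end{equation}
The last term has the sign of $N_u$, and the zeros of $u$ are isolated where $N_u\ne0$. So $N_u$ is non-decreasing once it is positive. If $e=0$, it is also non-increasing once it is negative.

Suppose that $u$ solves \eqref{pb}, so that $e=\mu/(1+u^2)>0$. Let $U$ equal $u$ on $[0,x_1]$ and continue as a solution of the homogeneous equation. By \eqref{sign}, $U(1)\ge0$, which forces $N_u(x_1)=N_U(x_1)\ge0$. Then $N_u>0$ immediately to the right of $x_1$. This is clear if $N_u(x_1)>0$, and follows from \eqref{N} if $N_u(x_1)=0\ne u(x_1)$. In the remaining case $u(x_1)=v(x_1)=0$; then $v'>0$ near $x_1$, so $u>0$ and $N_u\ge v>0$ just to its right. Hence $N_u$ cannot tend to $0$, contrary to $u(1)=0$.

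Finally, $|f|\le C(1+|\xi|)^\al$, $F_2(x,t\psi)=0$, $|F_3|\le\mu\pi/2$ and $0\le\gamma<1+\al$. For small $\mu$, \eqref{growth} and \eqref{growth2} show that the lower limits in Theorem~\ref{sharp} are positive. Replacing $f$ by $R^{p-1}f(x,\xi/R)$ preserves unsolvability and multiplies them by $R^{p-\gamma}$. Taking $R$ large completes the proof. \qed

\appendix

\section{Proof of Proposition~\ref{compare}}\label{appA}

The second assertion follows from the first on replacing $\theta$ by $-\theta$ and each Hamiltonian $H$ by $-H(x,-\theta,r)$. We prove the first by discretizing the action.

Let $x_i=i/n$ and $H^i(\theta,r)=\int_{x_{i-1}}^{x_i}H(x,\theta,r)\,dx$. For $\rho\in\R$ and $y=(\theta,d)\in Y:=\R^n\times\R^n$, put $r_i=\rho-\sum_{l>i}d_l$ and
\[
\Phi_n^H(\rho,y)=\sum_{i=1}^n\theta_id_i+\sum_{i=1}^nH^i(\theta_i,r_{i-1}).
\]
This is a non-degenerate quadratic form in $y$, plus a bounded $C^1$ function with bounded gradient. At a critical point with respect to $y$,
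\begin{equation}\label{euler}
r_i-r_{i-1}=-H^i_\theta(\theta_i,r_{i-1}),\qquad
\theta_i=\sum_{l\le i}H^l_r(\theta_l,r_{l-1}),\qquad
\partial_\rho\Phi^H_n=\theta_n .
\end{equation}

\begin{lemma}\label{limit}
Let $y^n$ be critical points of $\Phi_n^H(\rho^n,\cdot)$, for a sequence of integers $n\to\infty$, with $\rho^n\to\rho$. Then there is $z=(\theta,r)\in\cO(H,\rho)$ such that, along a subsequence, $\Phi_n^H(\rho^n,y^n)\to\cA_H(z)$ and $\partial_\rho\Phi_n^H(\rho^n,y^n)\to\theta(1)$.
\end{lemma}

\begin{proof}
Let $\bar z^n=(\bar\theta^n,\bar r^n)$ equal $(\theta_i,r_{i-1})$ on $(x_{i-1},x_i]$, and put
\[
z^n(x)=\Big(\int_0^xH_r(s,\bar z^n)\,ds,\ \ \rho^n+\int_x^1H_\theta(s,\bar z^n)\,ds\Big).
\]
By \eqref{euler}, $z^n(x_i)=(\theta_i,r_i)$, with $\theta_0=0$. The functions $z^n$ are bounded and equicontinuous. So, along a subsequence, $z^n$ and $\bar z^n$ converge uniformly to a common limit $z$. Moreover, $\Phi_n^H(\rho^n,y^n)=\int_0^1(H(x,\bar z^n)-\bar\theta^nH_\theta(x,\bar z^n))\,dx$. The lemma follows by dominated convergence.
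\end{proof}

Let $Y_\pm=\{d=\pm\theta\}$, let $\mathcal M$ be the set of continuous maps $\varsigma:Y_-\to Y$ with $\varsigma(y)-y$ bounded, and define
\[
c_n^H(\rho)=\inf_{\varsigma\in\mathcal M}\ \sup_{y\in Y_-}\Phi_n^H(\rho,\varsigma(y)).
\]
The quadratic form is non-positive on $Y_-$ and non-negative on $Y_+$, and each $\varsigma(Y_-)$ meets $Y_+$ by Brouwer's theorem. So $c_n^H(\rho)$ is finite. The class $\mathcal M$ is invariant under flows of bounded, locally Lipschitz vector fields, and $|\nabla_y\Phi_n^H|\to\infty$ as $|y|\to\infty$, uniformly in $\rho$. By the usual pseudo-gradient deformation, $c_n^H(\rho)$ is a critical value of $\Phi_n^H(\rho,\cdot)$. Clearly $c_n^{H_0}\le c_n^H$.

Fix $\Theta_1>\Theta_0$ and write $\Phi=\Phi_n^H$. By Lemma~\ref{limit} and the hypothesis, if $n$ is large then $\partial_\rho\Phi<\Theta_1$ at all points of $[\rho_0,\rho_1]\times Y$ where $\nabla_y\Phi=0$. By compactness, the same holds where $|\nabla_y\Phi|\le\de$, for some $\de>0$. Let $B=(\sup|\partial_\rho\Phi|+|\Theta_1|+1)/\de$. At each point of $[\rho_0,\rho_1]\times Y$, one of the vectors $X=0$ and $X=-B\nabla_y\Phi/|\nabla_y\Phi|$ satisfies
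\[
\partial_\rho\Phi+\nabla_y\Phi\cdot X<\Theta_1 .
\]
This condition is open in $(\rho,y)$ and convex in $X$. A partition of unity therefore gives a bounded smooth field $X(\rho,y)$ satisfying it everywhere. Let $\varphi$ be the flow of $dy/d\rho=X$ from $\rho_0$ to $\rho_1$. Then $\Phi(\rho_1,\varphi(y))\le\Phi(\rho_0,y)+\Theta_1(\rho_1-\rho_0)$, and $\varphi\circ\varsigma\in\mathcal M$ for $\varsigma\in\mathcal M$. Hence
\[
c_n^{H_0}(\rho_1)\le c_n^H(\rho_1)\le c_n^H(\rho_0)+\Theta_1(\rho_1-\rho_0)
\]
for all large $n$. By Lemma~\ref{limit}, along one subsequence $c_n^{H_0}(\rho_1)\to\cA_{H_0}(z_0)$ and $c_n^H(\rho_0)\to\cA_H(z)$, with $z_0\in\cO(H_0,\rho_1)$ and $z\in\cO(H,\rho_0)$. Since $\Theta_1>\Theta_0$ was arbitrary, the proof is complete. \qed

\section{Proof of Lemma~\ref{deform}}\label{appB}

We first choose a zero $x_0$ of $\psi$ and a smooth function $W$ on $\R$.
\begin{itemize}
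\item If $\kappa=-1$, let $x_0=0$, and let $W\ne0$ have compact support in $(1,2)$.
\item If $\kappa=1$, let $x_0\in(0,1)$, which is possible since $k\ge1$. Let $W$ be convex, with $W=1$ on $[-1,1]$ and $W(s)=2|s|/3$ for $|s|\ge2$ (mollify $\max\{1,2|s|/3\}$).
\end{itemize}
In both cases $A:=\int WW''\,ds$ satisfies $\kappa A>0$. Take $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$. For small $\de>0$, write $s=(x-x_0)/\de$, $K=\{x\in[0,1]:1\le|s|\le2\}$ and $\ep_1=\de^2$. Let $\psi_\ep$ solve the homogeneous equation with $\psi_\ep(x_0)=\ep$ and $\psi_\ep'(x_0)=\psi'(x_0)$, and define
\[
V_\ep=\psi+\zeta(s)W(s)(\psi_\ep-\psi)+\ep\,(1-\zeta(s))\,\frac{W(s)}s\,\frac{\psi}{\de\psi'(x_0)} .
\]
For $|s|\le1$ this is $\psi$ or $\psi_\ep$. On each component of $\{|s|\ge2\}$ it is a positive multiple of $\psi$. So $E_\ep=0$ outside $K$.

The following estimates refer to $\de\to0$, and are uniform for $|s|\le2$ and $0\le\ep'<\ep\le\de^2$. We have $\psi_\ep=O(\de)$, $\psi_\ep'=\psi'(x_0)+o(1)$ and
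\begin{equation}\label{second}
\psi_\ep''=-\frac{j_a(x,\psi_\ep)}{(p-1)|\psi_\ep'|^{p-2}}=O(\de^{p-1}).
\end{equation}
Let $w=(\psi_\ep-\psi_{\ep'})/(\ep-\ep')$, so that $w(x_0)=1$. Integrating the equations once gives $|w'|\le C\de^{p-1}\max_{|s|\le2}|w|$. For $p<2$ this uses \eqref{elem} and $\int_{|s|\le2}|\psi_\ep|^{p-2}\,dx=O(\de^{p-1})$. Hence $w=1+O(\de^p)$ and $\de w'=O(\de^p)$. On $K$ we have $|\psi_\ep|\ge c\de$, so \eqref{second} gives $\de^2w''=O(\de^p)$ there. Also $\psi/(\de\psi'(x_0))=s+o(1)$, together with two derivatives in $s$. This proves (a), and shows that on $K$
\[
\de^i\partial_x^i(V_\ep-V_{\ep'})=(\ep-\ep')\big(W^{(i)}(s)+o(1)\big),\qquad i=0,1,2 .
\]
In particular, $c\de\le|V_\ep|\le C\de$, $V_\ep'=\psi'(x_0)+o(1)$ and $V_\ep''=O(1)$ on $K$. Since $E_\ep=-(p-1)|V_\ep'|^{p-2}V_\ep''-j_a(x,V_\ep)$, it follows that
\[
E_\ep-E_{\ep'}=-b_0\de^{-2}(\ep-\ep')\big(W''(s)+o(1)\big)\quad\text{on }K,\qquad b_0:=(p-1)|\psi'(x_0)|^{p-2}.
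\]
This proves (b).

Finally, $E_0=0$, $I(\psi)=0$, and $\frac{d}{d\ep}I(V_\ep)=\int_KE_\ep\,\partial_\ep V_\ep$ for almost every $\ep$. Therefore
\[
I(V_\ep)=-\frac{b_0\ep^2}{2\de}(A+o(1)),\qquad
\int_0^1E_\ep(V_\ep-\psi)=-\frac{b_0\ep^2}{\de}(A+o(1)).
\]
As $\kappa A>0$, (c) follows on fixing $\de$ small enough. \qed

\end{document}
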